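# The Local Projection Bootstrap for All Non-Explosive VAR Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bootstrap inference on impulse responses estimated by lag-augmented local projections (LP). Velez (2025) proved that the LP-residual bootstrap is uniformly consistent in the AR(1) model, under a high-level assumption and at horizons $h=o(n)$. We first prove that the LP-residual and LP-wild bootstraps are uniformly consistent over all VAR($p$) models whose roots lie in the closed unit disk. No high-level assumption is needed, and the orders of integration, the cointegrating relations, the size of the coefficients, and the initial values are unrestricted. The shocks may be conditionally and unconditionally heteroskedastic and need only slightly more than four moments. We then prove that near a unit root no estimator can approximate the distribution of the LP $t$-statistic faster than $\sqrt{h/n}$, or that of its absolute value faster than $h/n$. The range $h=o(n)$ is therefore sharp, and the higher-order accuracy of the bootstrap distribution in stationary models does not extend uniformly to a unit root.

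KEYWORDS: Bootstrap, Local Projection, Uniform Inference, Unit Roots, Vector Autoregression.

## 1. Introduction

This paper concerns bootstrap confidence intervals for impulse responses estimated by local projections (Jordà, 2005). Montiel Olea and Plagborg-Møller (2021) showed that the lag-augmented LP $t$-statistic is asymptotically normal uniformly over a class of persistent vector autoregressive (VAR) models, and they recommended a wild bootstrap for applications. Velez (2025) introduced the LP-residual bootstrap. He proved its uniform consistency in the AR(1) model and obtained asymptotic refinements when that model is stationary. He left three questions open: uniform consistency in VAR models, uniform consistency of the wild bootstrap, and refinements at a unit root or in VAR models.

Our first result answers the first two questions. Both bootstraps are uniformly consistent, and their confidence intervals are uniformly valid, over all VAR($p$) models with spectral radius at most $1+c/n$. This set contains cointegrated systems, integration of any order, seasonal and cyclical unit roots, and roots that approach the unit circle or one another at arbitrary rates. The admissible horizons are described by an *effective horizon*. They include every $h=o(n)$, and they include horizons proportional to $n$ when the model is stationary or mildly integrated.

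The result improves on Velez (2025) even in the AR(1) model. We prove his high-level assumption on the sample second moment of the regressor. We also drop covariance stationarity, allow any polynomial mixing rate, and require more than four moments where he requires more than sixteen.

Our second result marks the limits of any bootstrap. In the Gaussian AR(1) model, uniformly over a $1/n$-neighborhood of the unit root, the distribution of the $t$-statistic cannot be estimated with an error of smaller order than $\sqrt{h/n}$. For its absolute value, which determines symmetric intervals, the bound is $h/n$. Hence uniform consistency over $h\le h_n$ holds if and only if $h_n=o(n)$. For fixed $h$, the $o(n^{-1})$ approximation behind Velez's refinement cannot hold uniformly near a unit root. This answers the unit-root part of the third question at the level of distribution functions. We do not compute the coverage error of a particular interval.

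Our work belongs to the literature on uniform inference in autoregressions. The parameter space of Montiel Olea and Plagborg-Møller (2021), also used by Guo, Wang, and Xu (2026), gives each variable at most one real root near the unit circle. Xu (2026) allows an unknown and possibly infinite lag order and offers standard errors for general martingale difference shocks. We do not pursue those two directions. Holberg and Ditlevsen (2023) give uniform results for conditionally homoskedastic cointegrated VAR(1) models, excluding higher-order integration and seasonal roots. Pointwise theory for general unit roots goes back to Chan and Wei (1988) and Sims, Stock, and Watson (1990).

Several ideas in the proofs are borrowed. The decomposition of the $t$-statistic is from Montiel Olea and Plagborg-Møller (2021), and the martingale form of the score is from Xu (2026). Showing that the fitted model belongs to a class with a uniform normal limit is the strategy of Velez (2025). The block small-ball argument is adapted from Simchowitz et al. (2018). We combine it with a doubling inequality in the spirit of Turán (1984); Simchowitz, Boczar, and Recht (2019) use related polynomial identities for matrix powers. Our lower bound uses a two-point argument of the kind in Leeb and Pötscher (2006), and Gaussian integration by parts as in Nourdin and Peccati (2009).

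Sections 2 and 3 define the model and the bootstraps. Section 4 states the uniform results, Section 5 states the lower bounds, and Section 6 concludes. The proofs are in Appendices A and B.

## 2. Setup and Previous Results on Local Projection

We observe $y_{1-p},\ldots,y_n\in\mathbf R^k$, where the $p$ initial values are nonrandom and

$$y_t=\sum_{\ell=1}^pA_\ell y_{t-\ell}+A_0z_t+u_t=AX_t+u_t,\qquad X_t\equiv(y_{t-1}',\ldots,y_{t-p}',z_t')'\in\mathbf R^d. \tag{1}$$

The integers $k$ and $p$ are fixed. The deterministic regressors $z_t$ may be absent. If present, they form a fixed sequence that spans its space and satisfies $z_{t+1}=\Pi z_t$, where the eigenvalues of $\Pi$ have modulus one. This covers intercepts, polynomial trends, and seasonal dummies. The companion form of (1) is

$$X_{t+1}=FX_t+Bu_t,\qquad F=F(A),\quad B=(I_k,0)'.$$

Let $\varrho(A)$ be the spectral radius of the companion matrix of $(A_1,\ldots,A_p)$. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\preceq$ for the positive semidefinite order.

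Fix nonzero $\mu,\nu\in\mathbf R^k$ and let $\Psi_j\equiv B'F^jB$. The parameter of interest is

$$\beta(A,h)\equiv\mu'\Psi_h\nu .$$

With $N\equiv n-h$, the lag-augmented LP is the least-squares regression

$$\mu'y_{t+h}=\hat\gamma_1'y_t+\hat\gamma_2'X_t+\hat\xi_t,\qquad t=1,\ldots,N, \tag{2}$$

and $\hat\beta_n(h)\equiv\nu'\hat\gamma_1$. Let $\hat u_t(h)$ be the residual from regressing $y_t$ on $X_t$ over the same dates, and let $\hat\Sigma(h)\equiv N^{-1}\sum_{t\le N}\hat u_t(h)\hat u_t(h)'$. The heteroskedasticity-consistent (HC) standard error is

$$\hat s_n(h)\equiv\frac1N\Big(\sum_{t\le N}\hat w_t^2\hat\xi_t^2\Big)^{1/2},\qquad \hat w_t\equiv\nu'\hat\Sigma(h)^{-1}\hat u_t(h).$$

Let $\theta$ collect $A$, the initial values, and the law $P$ of the shocks. The root and its distribution are

$$R_n(h)\equiv\frac{\hat\beta_n(h)-\beta(A,h)}{\hat s_n(h)},\qquad J_n(x,h,\theta)\equiv P_\theta(R_n(h)\le x). \tag{3}$$

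Statistics may be defined arbitrarily when a required inverse does not exist. The proofs show that this event is uniformly negligible.

### 2.1 Previous Results

Let $C_n(h,1-\alpha)$ be the interval $\hat\beta_n(h)\pm\Phi^{-1}(1-\alpha/2)\hat s_n(h)$. Montiel Olea and Plagborg-Møller (2021) prove that it is uniformly valid when the lag polynomial is the product of a uniformly stable polynomial and $I-\mathrm{diag}(\rho_1,\ldots,\rho_k)L$, with $\rho_i\in[-1,1]$. They assume that a scaled sample second moment matrix of the regressors is uniformly nonsingular (their Assumption 3).

Velez (2025, Theorems 4.1 and 4.2) treats $k=p=1$ with $y_0=0$, no deterministic regressors, $\rho\equiv A_1\in[-1,1]$, and $h\le h_n=o(n)$. His Assumption 4.2 is the scalar version of the same condition:

$$\lim_{M\to\infty}\ \liminf_{n\to\infty}\ \inf_{|\rho|\le1}P_\rho\Big(\sum_{t\le n}y_{t-1}^2\ge\frac nM\sum_{j=0}^{n-1}\rho^{2j}\Big)=1. \tag{4}$$

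He verifies (4) for i.i.d. shocks and assumes it otherwise.

## 3. The LP-Residual and LP-Wild Bootstraps

The symmetric bootstrap interval is

$$C_n^*(h,1-\alpha)\equiv\big[\hat\beta_n(h)-c_n^*(h,1-\alpha)\hat s_n(h),\ \hat\beta_n(h)+c_n^*(h,1-\alpha)\hat s_n(h)\big].$$

### 3.1 Bootstrap Critical Value

**Step 1.** Fit (1) by least squares on $t=1,\ldots,n$. Call the estimate $\hat A$, the residuals $\hat u_t$, and the centered residuals $\tilde u_t$.

**Step 2.** Generate $y_t^*=\hat AX_t^*+u_t^*$ for $t=1,\ldots,n$.

- In the *residual* scheme, the $u_t^*$ are independent draws from the empirical distribution of the $\tilde u_t$.
- In the *wild* scheme, $u_t^*=\omega_t\tilde u_t$. The multipliers $\omega_t$ are i.i.d. and independent of the data, with mean zero, variance one, and all moments finite.

The initial values may be chosen in any way that is independent of the $u_t^*$ given the data. Zeros, the observed initial values, and a random block of the sample are all allowed.

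**Step 3.** Run (2) on the bootstrap sample and compute $R_n^*(h)\equiv(\hat\beta_n^*(h)-\beta(\hat A,h))/\hat s_n^*(h)$. Denote its distribution function given the data by $J_n^*(x,h)$.

**Step 4.** Let $c_n^*(h,1-\alpha)$ be the conditional $1-\alpha$ quantile of $|R_n^*(h)|$.

The equal-tailed interval $C^*_{per\text{-}t,n}(h,1-\alpha)$ consists of the values $\beta$ for which $(\hat\beta_n(h)-\beta)/\hat s_n(h)$ lies between the $\alpha/2$ and $1-\alpha/2$ quantiles of $J_n^*(\cdot,h)$.

## 4. Uniform Consistency

We first state the only assumption on the shocks, and then the parameter space and the results. Let $\mathcal F_t\equiv\sigma(u_1,\ldots,u_t)$, trivial for $t\le0$, and let $E_t\equiv E[\,\cdot\mid\mathcal F_t]$.

**Assumption 4.1.** *For fixed constants $\kappa>4$, $\zeta\in(0,1)$, $C_u<\infty$, and $C_\sigma>0$, the sequence $\{u_t:t\ge1\}$ satisfies:*

*i) $E_{t-1}u_t=0$.*

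*ii) $E[u_{i,t}u_{j,t}u_su_r']=0$ for all coordinates $i,j$ and all $r<s<t$.*

*iii) Its strong mixing coefficients satisfy $\alpha(j)\le C_uj^{-\zeta}$.*

*iv) $E|u_t|^\kappa\le C_u$ and $E_{t-1}[u_tu_t']\succeq C_\sigma I_k$ almost surely.*

For $k=1$, this is implied by Assumption 4.1 of Velez (2025). Part (ii) makes the LP scores serially uncorrelated, which is what HC standard errors require (Xu, 2026). No stationarity is imposed, so breaks in volatility are allowed.

Let $\psi_j\equiv\Psi_j'\mu$ and define the effective horizon

$$H(A,h)\equiv\frac{\big(\sum_{j=0}^{h-1}|\psi_j|\big)^2}{\sum_{j=0}^{h-1}|\psi_j|^2}.$$

It counts, roughly, the shocks that matter for the $h$-step forecast error. Lemma B.1 shows that

$$H(A,h)\le h,\qquad\text{and}\qquad H(A,h)\le4kp\Big\lceil\frac{\log(4kp)}{1-\varrho(A)}\Big\rceil\quad\text{if }\varrho(A)<1. \tag{5}$$

Fix $c\ge0$, $\delta\in(0,1)$, and any sequence $\epsilon_n\to0$. Define

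$$\Theta_n\equiv\{\theta:\ \varrho(A)\le1+c/n,\ P\text{ satisfies Assumption 4.1}\},$$

$$\mathcal H_n(A)\equiv\{h:\ 1\le h\le(1-\delta)n,\ H(A,h)\le\epsilon_nn\}.$$

Neither $|A|$ nor the initial values are bounded on $\Theta_n$.

**Theorem 4.1.** *We have*

$$\sup_{\theta\in\Theta_n}\ \sup_{h\in\mathcal H_n(A)}\ \sup_x|J_n(x,h,\theta)-\Phi(x)|\to0. \tag{6}$$

*Moreover, for both bootstrap schemes and every $\epsilon>0$,*

$$\sup_{\theta\in\Theta_n}P_\theta\Big(\sup_{h\in\mathcal H_n(A)}\ \sup_x|J_n(x,h,\theta)-J_n^*(x,h)|>\epsilon\Big)\to0. \tag{7}$$

By (5), taking $\epsilon_n=h_n/n$ covers all $h\le h_n$ for any $h_n=o(n)$. All $h\le(1-\delta)n$ are covered on sets of models where $n(1-\varrho(A))\to\infty$ uniformly.

**Theorem 4.2.** *Let $\mathcal C_n$ be $C_n$, $C_n^*$, or $C^*_{per\text{-}t,n}$, with either bootstrap scheme. For every $\alpha\in(0,1)$,*

$$\sup_{\theta\in\Theta_n}\ \sup_{h\in\mathcal H_n(A)}\big|P_\theta\big(\beta(A,h)\in\mathcal C_n(h,1-\alpha)\big)-(1-\alpha)\big|\to0.$$

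The proofs are in Appendices A.1 and A.2. They rest on two ideas, neither of which requires classifying the roots. The first is a lower bound for $S_N\equiv\sum_{t\le N}X_tX_t'$. Define

$$\bar X_t\equiv F^{t-1}X_1,\qquad\Gamma_m\equiv\sum_{j=0}^{m-1}F^jBB'(F^j)',\qquad G_N\equiv\sum_{t\le N}\bar X_t\bar X_t'+N\Gamma_N. \tag{8}$$

The Cayley–Hamilton theorem, applied to powers of $F$, gives $\Gamma_{2m}\preceq C\Gamma_m$ with $C$ depending only on $d$ and $c$. Cutting the sample into $L$ blocks therefore loses only a power of $L$ in variance. The probability that the regressors are small in a given direction in every block is exponentially small in $L$. It follows that $S_N\succeq\epsilon G_N$ with high probability (Proposition B.1).

The second idea keeps the fitted model inside the parameter space. The normal equations imply the finite-sample bound $\varrho(\hat A)^2\le1+X_{n+1}'S_n^{-1}X_{n+1}$, and the first idea shows that the last term is $O_p(1/n)$.

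**Remark 4.1.** In the AR(1) model with $y_0=0$ we have $G_n=n\sum_{j<n}\rho^{2j}$. Proposition B.1 thus proves (4): Assumption 4.2 of Velez (2025) follows from his Assumption 4.1.

## 5. Long Horizons and Asymptotic Refinements

In this section $y_t=\rho y_{t-1}+u_t$, $y_0=0$, the shocks are i.i.d. $N(0,1)$, $\mu=\nu=1$, and there are no deterministic regressors. A lower bound for this model also applies to every larger class of AR(1) models. We write $J_n(x,h,\rho)$ for (3) and $L_n(x,h,\rho)\equiv P_\rho(|R_n(h)|\le x)$.

### 5.1 Informal Discussion

Let $\rho=1-c/n$. The root is approximately $R^\circ-\sqrt{h/n}\,\tau_c^2$. Here $R^\circ$ does not depend on $c$, and $\tau_c$ is the limit of the $t$-statistic for $\rho$ in the autoregression. Thus $c$ affects $J_n$ at order $\sqrt{h/n}$. The effect cancels in $L_n$ at that order and reappears at order $h/n$.

Since $c$ cannot be estimated consistently, neither can these terms. The same obstacle makes the bootstrap of the autoregressive coefficient fail at first order (Basawa et al., 1991). The work lies in showing that the two terms really vary with $c$.

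### 5.2 Formal Result

**Theorem 5.1.** *There are constants $c_0,\delta_0,\epsilon_0>0$ and $n_0$ with the following property. For all $n\ge n_0$, all $1\le h\le\delta_0n$, and all estimators $\hat J$ and $\hat L$ based on $y_1,\ldots,y_n$,*

$$\sup_{1-c_0/n\le\rho\le1}P_\rho\Big(\sup_x|\hat J(x)-J_n(x,h,\rho)|\ge\epsilon_0\sqrt{h/n}\Big)\ge\epsilon_0, \tag{9}$$

$$\sup_{1-c_0/n\le\rho\le1}P_\rho\Big(\sup_x|\hat L(x)-L_n(x,h,\rho)|\ge\epsilon_0\,h/n\Big)\ge\epsilon_0. \tag{10}$$

The proof is in Appendix A.3. The theorem has two consequences.

First, suppose $\limsup h_n/n>0$. Along a subsequence we can choose $h\le\min\{h_n,\delta_0n\}$ proportional to $n$, so no estimator of $J_n$ or $L_n$ is uniformly consistent over $|\rho|\le1$ and $h\le h_n$. With Theorem 4.1, this shows that $h_n=o(n)$ is necessary and sufficient. Montiel Olea and Plagborg-Møller (2021) had noted that their procedure fails when $\rho=1$ and $h\propto n$. Theorem 5.1 shows that no other resampling scheme restores uniform consistency.

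Second, fix $h$. For stationary $\rho$, Velez (2025, Appendix A.4) obtains his refinement by estimating $L_n$ with error $o_p(n^{-1})$. By (10), this accuracy is unattainable uniformly near $\rho=1$, even when the law of the shocks is known.

**Remark 5.1.** Theorem 5.1 concerns the estimation of distribution functions. It does not restrict methods that invert tests and so avoid estimating $c$, such as the grid bootstrap studied by Mikusheva (2012, 2015).

## 6. Concluding Remarks

The LP-residual and LP-wild bootstraps are uniformly valid over all non-explosive VAR models of a given order, under primitive conditions on the shocks. When a unit root is possible, the range $h=o(n)$ is the largest on which any bootstrap can be uniformly consistent. Three problems remain: lag orders that grow with $n$, refinements for stationary VAR models, and the exact coverage error of $C_n^*$ at a unit root.

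## Appendix A. Proofs of Results in the Main Text

### A.1 Proof of Theorem 4.1

**Step 1.** There is a $K$ such that, for large $n$, every law satisfying Assumption 4.1 belongs to the class $\mathbf Q_n(\kappa,K)$ of Appendix B. Conditions (Q4) and (Q5) follow from part (iv) by iterated expectations. Theorem B.1 then gives (6).

**Step 2.** Take any sequence $\theta_n\in\Theta_n$, and fix $\eta>0$ and $\kappa_1\in(4,\kappa)$. By Lemmas B.6 and B.7, there is a $K_1$ such that, for large $n$, the following hold together with probability at least $1-\eta$:

- the conditional law of the bootstrap shocks belongs to $\mathbf Q_n(\kappa_1,K_1)$;
- $\varrho(\hat A)\le1+K_1/n$;
- $H(\hat A,h)\le K_1\epsilon_nn$ for all $h\in\mathcal H_n(A)$.

**Step 3.** On this event, Theorem B.1 applies to the bootstrap sample given the data and the bootstrap initial values. Its bound does not depend on the initial values, so we may average over them. Hence $\sup_{h\in\mathcal H_n(A)}\sup_x|J_n^*(x,h)-\Phi(x)|$ is bounded on this event by a nonrandom sequence tending to zero. Since $\eta$ and $\theta_n$ were arbitrary, (7) follows from (6). ∎

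### A.2 Proof of Theorem 4.2

Take any $\theta_n\in\Theta_n$ and $h=h_n\in\mathcal H_n(A_n)$. By (6), $R_n(h)\to_dN(0,1)$. By (6) and (7), $\sup_x|J_n^*(x,h)-\Phi(x)|\to_p0$. Since $\Phi$ is continuous and strictly increasing, the conditional quantiles of $R_n^*(h)$ and $|R_n^*(h)|$ converge in probability to their normal counterparts. By Slutsky's theorem, each coverage probability tends to $1-\alpha$. ∎

### A.3 Proof of Theorem 5.1

**Step 1: separation.** Define

$$\Delta_1(c)\equiv\sqrt{n/h}\ \sup_x|J_n(x,h,1-c/n)-J_n(x,h,1)|,$$

$$\Delta_2(c)\equiv(n/h)\sup_x|L_n(x,h,1-c/n)-L_n(x,h,1)|.$$

Fix $i\in\{1,2\}$. We claim that, for some integer $j$, $\sup_{0\le c\le j}\Delta_i(c)>1/j$ whenever $1\le h\le n/j$.

Otherwise there is a sequence of pairs $(n,h)$ with $h/n\to0$ along which $\Delta_i(c)\to0$ for every $c\ge0$. For a smooth $\phi$, the difference between its expectations under two laws is at most $\int|\phi'|$ times their Kolmogorov distance. If $\phi$ is even, the distance between the laws of the absolute values may be used.

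For $i=1$, Lemma B.8(1) now implies that $E\tau_c^2$ is constant in $c$. For $i=2$, Lemma B.8(2) implies that $\Lambda(c)$ is constant. Both conclusions contradict Lemma B.9, so the claim holds. It remains true when $j$ increases, so one $j$ serves both values of $i$.

**Step 2: two-point bound.** For $c\le j$, the Kullback–Leibler divergence is

$$\mathrm{KL}(P_1,P_{1-c/n})=\frac{c^2}{2n^2}\sum_{t\le n}(t-1)\le\frac{j^2}4.$$

By the Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6), $P_1(\mathcal E)+P_{1-c/n}(\mathcal E^c)\ge\frac12e^{-j^2/4}$ for every event $\mathcal E$. Choose $c$ with $\Delta_i(c)>1/j$. An estimate cannot be at less than half the distance between two targets from both of them. This proves (9) and (10) with $c_0=n_0=j$, $\delta_0=1/j$, and $\epsilon_0=\min\{1/(2j),e^{-j^2/4}/4\}$. ∎

## Appendix B. Auxiliary Results

One class of shock distributions will cover the data and both bootstraps. Let $\mathbf Q_n(\kappa,K)$, with $\kappa>4$, be the set of laws of $(u_1,\ldots,u_n)$ such that:

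- **(Q1)** Parts (i) and (ii) of Assumption 4.1 hold.
- **(Q2)** $\alpha(j)\le Kj^{-\zeta}$.
- **(Q3)** $\sum_{t\le j}\sigma_t^\kappa\le Kj$ for all $j\le n$, where $\sigma_t\equiv\|u_t\|_\kappa\equiv(E|u_t|^\kappa)^{1/\kappa}$.
- **(Q4)** $\sum_{i<t\le j}E[u_tu_t']\succeq((j-i)/K-n^{3/4})I_k$ for all $0\le i<j\le n$.
- **(Q5)** $\sum_{t\le\delta n}E[(a'u_t)^2(\tilde a'u_{t+\ell})^2]\ge n/K$ for all unit vectors $a,\tilde a$ and all $1\le\ell\le(1-\delta)n$.

In Appendices B.1 and B.2 we work along an arbitrary sequence of models with $P\in\mathbf Q_n(\kappa,K)$, $\varrho(A)\le1+c/n$, arbitrary initial values, and $\delta n\le N\le n$. A limit that holds along every such sequence holds uniformly. Constants $C$ depend only on $d,c,\kappa,K,\zeta,\delta$.

### B.1 Lemmas

**Lemma B.1.** *(1) $\Gamma_{2m}\preceq C\Gamma_m$ for $d\le m\le n$.*

*(2) $\bar X_t\bar X_t'\preceq(C/t)\sum_{t/2\le j<t}\bar X_j\bar X_j'$ for $2d\le t\le n+1$.*

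*(3) The inequalities (5) hold.*

*Proof.* For $1\le r\le n$, the eigenvalues of $F^r$ have modulus at most $e^c$. The Cayley–Hamilton theorem for $F^r$ gives real coefficients $q_{i,r}$ such that

$$F^j=\sum_{i=1}^dq_{i,r}F^{j-ir}\quad(j\ge dr),\qquad\sum_i|q_{i,r}|\le(1+e^c)^d. \tag{B.1}$$

(1) Take $r=\lfloor m/d\rfloor\ge m/(2d)$. For $M\ge m$, apply (B.1) and the Cauchy–Schwarz inequality to each $j\in[M,M+r)$. This gives $\Gamma_{M+r}\preceq C\Gamma_M$. Iterate $2d$ times.

(2) For each $r\le t/(2d)$, (B.1) gives $\bar X_t\bar X_t'\preceq C\sum_{i\le d}\bar X_{t-ir}\bar X_{t-ir}'$. Average over these $r$. There are at least $t/(4d)$ of them, and each index in $[t/2,t)$ appears at most $d$ times.

(3) The first bound is the Cauchy–Schwarz inequality. For the second, apply the Cayley–Hamilton theorem to the $r$th power of the $kp\times kp$ companion matrix, with $r=\lceil\log(4kp)/(1-\varrho(A))\rceil$. Now $\sum_i|q_{i,r}|\le(1+\varrho(A)^r)^{kp}-1\le1/2$. Thus $\sum_{kpr\le j<h}|\psi_j|\le\frac12\sum_{j<h}|\psi_j|$, and

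$$\sum_{j<h}|\psi_j|\le2\sum_{j<\min(h,kpr)}|\psi_j|\le2\Big(kpr\sum_{j<h}|\psi_j|^2\Big)^{1/2}.\qquad∎$$

Call an array $\{V_t\}$ *$q$-bounded* if $\sum_{t\le n}E|V_t|^q\le Cn$.

**Lemma B.2.** *Let $f\ge0$ be a nonrandom function on the integers.*

*(1) If $V_t=\sum_sC_{t,s}u_s$ with nonrandom $|C_{t,s}|\le f(t-s)$ and $\sum_jf(j)^2\le C$, then $\{V_t\}$ is $\kappa$-bounded.*

*(2) If $C_{s,r}$ is $\mathcal F_{r-1}$-measurable and $|C_{s,r}|\le f(s-r)$, then*

$$E\Big(n^{-1}\sum_{r<s\le n}u_s'C_{s,r}u_r\Big)^2\le Cn^{-1}\sum_jf(j)^2.$$

*Proof.* (1) The inequalities of Burkholder and Jensen give $E|V_t|^\kappa\le C\sum_sf(t-s)^2\sigma_s^\kappa$. Sum over $t$ and use (Q3).

(2) The sum over $s$ is a martingale. The inequalities of Burkholder and Minkowski give $\|\sum_{r<s}C_{s,r}u_r\|_4^2\le C\sum_rf(s-r)^2\sigma_r^2$. The second moment is therefore at most $Cn^{-2}\sum_{r<s}f(s-r)^2\sigma_s^2\sigma_r^2$. Use $2\sigma_s^2\sigma_r^2\le\sigma_s^4+\sigma_r^4$ and (Q3). ∎

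**Lemma B.3.** *Let the scalar arrays $\{Z_t\}$ and $\{V_t\}$ be $q_1$-bounded and $q_2$-bounded, where $1/q_1+1/q_2<1$.*

*(1) For some $\vartheta>0$ and all $M\ge1$, $n^{-1}\sum_tE\big[|Z_tV_t|1\{|Z_t|>M\}\big]\le CM^{-\vartheta}$.*

*(2) Fix $j\ge0$ and $m\ge1$. If $Z_t$ is a function of $u_{t-j},\ldots,u_t$ and $V_t$ is $\mathcal F_{t-j-m}$-measurable, then*

$$E\Big|n^{-1}\sum_t(Z_t-EZ_t)V_t\Big|\le\Delta(m)+o(1),$$

*where $\Delta(m)\to0$ as $m\to\infty$. Both terms are uniform over such arrays. If $V_t$ is nonrandom, the left side is $o(1)$.*

*Proof.* (1) Let $q_0<q_1$ be conjugate to $q_2$. Apply Hölder's inequality and $|Z|^{q_0}1\{|Z|>M\}\le M^{q_0-q_1}|Z|^{q_1}$.

(2) By (1), truncating both arrays at $M$ costs at most $CM^{-\vartheta}$. For the truncated arrays, write

$$Z_t-EZ_t=\sum_{i=0}^{j+m-1}(E_{t-i}-E_{t-i-1})Z_t+(E_{t-j-m}Z_t-EZ_t).$$

For each $i$, the products of the $i$th term with $V_t$ are martingale differences bounded by $2M^2$. The last term has $L_1$ norm at most $4M\alpha(m)$ by the covariance inequality for bounded mixing variables. The total is at most

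$$CM^{-\vartheta}+4M^2\alpha(m)+2(j+m)M^2n^{-1/2}.$$

Take $M=m^{\zeta/4}$. When $V_t$ is nonrandom, $m$ is arbitrary. ∎

Rescaling $\mu$ does not change the root, so from now on we normalize $\sum_{j<h}|\psi_j|^2=1$. Write $H=H(A,h)$ and

$$b_\ell\equiv\psi_{h-\ell}\ \ (1\le\ell\le h),\qquad\xi_t\equiv\sum_\ell b_\ell'u_{t+\ell}\ \ (1\le t\le N),$$

with $b_\ell=0$ for other $\ell$. Then $\sum_\ell|b_\ell|^2=1$, $\sum_\ell|b_\ell|=H^{1/2}$, and $\{\xi_t\}$ is $\kappa$-bounded.

**Lemma B.4.** *Suppose $H=o(n)$. Let $w_t\equiv v'u_t1\{1\le t\le N\}$, where $v$ is nonrandom and $1/C\le|v|\le C$. There are constants $V_n\in[1/C,C]$ such that*

$$n^{-1}\sum_tw_t^2\xi_t^2-V_n\to_p0,\qquad(nV_n)^{-1/2}\sum_tw_t\xi_t\to_dN(0,1).$$

*Proof.* Let $g_s\equiv\sum_\ell b_\ell w_{s-\ell}$. This array is $\kappa$-bounded, and $\sum_tw_t\xi_t=\sum_{s\le n}u_s'g_s$ is a martingale. Define

$$D_n\equiv n^{-1}\sum_s\sum_\ell(b_\ell'u_s)^2w_{s-\ell}^2,\qquad V_n\equiv ED_n.$$

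By (Q3) and (Q5), $V_n\in[1/C,C]$. The function $f(j)\equiv\sum_\ell|b_\ell||b_{\ell+j}|$ satisfies $f\le1$ and $\sum_jf(j)=H$. Hence

$$n^{-1}\sum_jf(j)^2\le H/n\to0. \tag{B.2}$$

**Step 1: $D_n-V_n\to_p0$.** The variable $D_n$ is a convex combination of averages $n^{-1}\sum_s(a'u_s)^2w_{s-\ell}^2$ with $|a|=1$. It suffices to show that each is close in $L_1$ to a constant, uniformly in $a$ and $\ell$.

Fix $m$. For $\ell<m$, apply Lemma B.3(2) to the whole summand, which is $\kappa/4$-bounded. For $\ell\ge m$, apply it once to replace $(a'u_s)^2$ by its mean, at a cost of $\Delta(m)+o(1)$. Apply it again to replace $w_{s-\ell}^2$ by its mean. Then let $m\to\infty$.

**Step 2: $n^{-1}\sum_tw_t^2\xi_t^2-D_n\to_p0$.** The difference equals

$$n^{-1}\sum_tw_t^2\Big\{\xi_t^2-\sum_\ell(b_\ell'u_{t+\ell})^2\Big\}.$$

Both factors are $\kappa/2$-bounded, so Lemma B.3(1) lets us truncate $w_t^2$ at $M$. The truncated expression is $2n^{-1}\sum_{r<s}u_s'C_{s,r}u_r$, where

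$$C_{s,r}=\sum_{t<r}w_t^21\{w_t^2\le M\}\,b_{s-t}b_{r-t}'.$$

This matrix is $\mathcal F_{r-1}$-measurable and has norm at most $Mf(s-r)$. Lemma B.2(2) and (B.2) finish the step.

**Step 3: $n^{-1}\sum_s(u_s'g_s)^2-D_n\to_p0$.** The difference is the sum, over coordinates $i$ and $j$, of

$$n^{-1}\sum_sZ_s\sum_{\ell_1\ne\ell_2}b_{i,\ell_1}b_{j,\ell_2}w_{s-\ell_1}w_{s-\ell_2},\qquad Z_s\equiv u_{i,s}u_{j,s}.$$

Fix $m_1$, and first take the terms with $\ell_1,\ell_2\ge m_1$. Their inner sum is $\mathcal F_{s-m_1}$-measurable. It is also $\kappa/2$-bounded, being a product of two $\kappa$-bounded sums minus the diagonal terms. By Lemma B.3, we may replace $Z_s$ by $EZ_s$ and then truncate $EZ_s$ at $M$, at a cost of $\Delta(m_1)+CM^{-\vartheta}+o(1)$. What remains is a form as in Lemma B.2(2) with coefficients bounded by $CMf$. It vanishes by (B.2).

The other terms form at most $2m_1$ expressions of the type

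$$n^{-1}\sum_sZ_sw_{s-\ell_1}\sum_{\ell_2>\ell_1}b_{j,\ell_2}w_{s-\ell_2},\qquad\ell_1<m_1,$$

each multiplied by a number of modulus at most one. Fix $m_2$. The finitely many terms with $\ell_2<\ell_1+m_2$ have mean zero by (Q1), so they vanish by Lemma B.3(2).

For the rest, use Lemma B.3 with $q_1=\kappa/3$ and $q_2=\kappa$ to replace $Z_sw_{s-\ell_1}$ by its mean, truncated at $M$. The cost is $\Delta(m_2)+CM^{-\vartheta}+o(1)$. What remains is $n^{-1}\sum_ta_tw_t$ with nonrandom $|a_t|\le MH^{1/2}$, and its second moment is at most $CM^2H/n$. Let $n$, $M$, $m_2$, and $m_1$ tend to infinity in that order.

**Step 4.** The array $\{u_s'g_s\}$ is $\kappa/2$-bounded and $\kappa/2>2$, so $n^{-1}E\max_s(u_s'g_s)^2\to0$. Steps 1 and 3 give $(nV_n)^{-1}\sum_s(u_s'g_s)^2\to_p1$. These two facts imply the normal limit by the martingale central limit theorem (McLeish, 1974). Steps 1 and 2 give the other claim. ∎

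### B.2 Uniform Normal Approximation

Write $S=S_N$, $G=G_N$, and $\tilde X_t\equiv X_t-\bar X_t=\sum_{s<t}F^{t-1-s}Bu_s$.

The matrix $G$ is nonsingular for large $n$. Indeed, $a'Ga=0$ implies $a'F^jB=0$ for $j<p$. The first $kp$ rows of $(B,FB,\ldots,F^{p-1}B)$ form a block triangular matrix with identity diagonal blocks, and the other rows vanish. So the first $kp$ coordinates of $a$ are zero. The remaining ones are zero because $a'\bar X_t=0$ and the $z_t$ span their space.

**Proposition B.1.** *For every $\eta>0$ there is an $\epsilon>0$, not depending on the sequence of models, such that $\liminf_nP(S\succeq\epsilon G)\ge1-\eta$.*

*Proof.* **Step 1: reduction.** Each $\tilde X_t$ lies in the range of $\Gamma_N$. Lemma B.2(1) gives $E\sum_{t\le N}\tilde X_t'\Gamma_N^+\tilde X_t\le Cn$, where $\Gamma_N^+$ is the Moore–Penrose inverse. Thus, for some $K_1\ge1$, the event

$$\mathcal E_1\equiv\Big\{\sum_{t\le N}\tilde X_t\tilde X_t'\preceq K_1N\Gamma_N\Big\}$$

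has probability at least $1-\eta/3$. On $\mathcal E_1$ we have $S\preceq2K_1G$.

If $a'Ga=1$ and $Na'\Gamma_Na\le1/(16K_1)$, the triangle inequality gives $(a'Sa)^{1/2}\ge(15/16)^{1/2}-1/4\ge1/2$ on $\mathcal E_1$. It remains to treat

$$\mathcal S\equiv\{a:\ a'Ga=1,\ Na'\Gamma_Na\ge1/(16K_1)\}.$$

**Step 2: good blocks.** Fix an integer $L$ and let $m=\lfloor N/(2L)\rfloor$. Consider the $L$ blocks $(r,r+2m]$ with $r=0,2m,\ldots,2m(L-1)$. Call a block *good* if

$$\sum_{s=r+1}^{r+m}E_r[u_su_s']\succeq\frac m{2K}I_k\qquad\text{and}\qquad\sum_{s=r+1}^{r+2m}E_r|u_s|^4\le K_2m.$$

This event belongs to $\mathcal F_r$ and does not involve $a$.

By (Q4), Lemma B.3(2), and the $L_1$ contraction property of $E_r$, the first condition holds in all $L$ blocks with probability tending to one. By Markov's inequality and (Q3), the expected number of blocks that violate the second is at most $CL/K_2$. We can therefore choose $K_2\ge1$, independently of $L$, so that the event $\mathcal E_2$ that at least $L/2$ blocks are good has probability at least $1-\eta/3$ for large $n$.

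**Step 3: one direction.** Fix $a\in\mathcal S$, and put $f_j\equiv B'(F^j)'a$ and $\gamma_m\equiv a'\Gamma_ma=\sum_{j<m}|f_j|^2$. Within a block, $a'X_t=e_t+M_t$, where $e_t$ is $\mathcal F_r$-measurable and $M_t=\sum_{r<s<t}f_{t-1-s}'u_s$. Let $W\equiv\sum_t(a'X_t)^2$, with sums over $t$ running through the block. In a good block,

$$E_r\sum_tM_t^2\ \ge\ \sum_{j<m}f_j'\Big(\sum_{s=r+1}^{r+m}E_r[u_su_s']\Big)f_j\ \ge\ \frac{m\gamma_m}{2K}.$$

The conditional Burkholder inequality and Lemma B.1(1) give

$$E_r\Big(\sum_tM_t^2\Big)^2\le2m\sum_tE_rM_t^4\le Cm\gamma_{2m}^2\sum_{s=r+1}^{r+2m}E_r|u_s|^4\le CK_2m^2\gamma_m^2.$$

Also, $E_rW=\sum_te_t^2+E_r\sum_tM_t^2$ and $W^2\le8(\sum_te_t^2)^2+8(\sum_tM_t^2)^2$. Hence $E_rW^2\le CK_2(E_rW)^2$. By the Paley–Zygmund inequality, in a good block

$$P\big(W\ge m\gamma_m/(4K)\mid\mathcal F_r\big)\ge\pi_0,$$

where $\pi_0\in(0,1)$ depends on $K_2$ but not on $L$ or $a$.

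By successive conditioning, the product over blocks of $1\{W<m\gamma_m/(4K)\}(1-\pi_0)^{-1\{\text{good}\}}$ has expectation at most one. Therefore

$$P\big(\mathcal E_2\cap\{a'Sa<m\gamma_m/(4K)\}\big)\le(1-\pi_0)^{L/2}. \tag{B.3}$$

**Step 4: all directions.** Since $N\le4Lm$, at most $\lceil\log_2(4L)\rceil$ applications of Lemma B.1(1) give $\gamma_N\le CL^C\gamma_m$. Thus, for all $a\in\mathcal S$,

$$m\gamma_m/(4K)\ge\varsigma^2\equiv(CK_1L^C)^{-1}.$$

Take a net of $\mathcal S$ with mesh $\varsigma/(2\sqrt{2K_1})$ in the norm $(a'Ga)^{1/2}$. It can be chosen with at most $(1+4\sqrt{2K_1}/\varsigma)^d$ points, a number that grows polynomially in $L$. Choose $L$ so that this number times $(1-\pi_0)^{L/2}$ is at most $\eta/3$.

By (B.3), with probability at least $1-\eta$ for large $n$, the event $\mathcal E_1$ occurs and $a'Sa\ge\varsigma^2$ on the net. Since $S\preceq2K_1G$, we then have $a'Sa\ge\varsigma^2/4$ on all of $\mathcal S$. ∎

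Let $U$ and $\xi$ stack $u_t'$ and $\xi_t$ for $t\le N$. Let $P_X$ be the projection on the columns of $(X_1,\ldots,X_N)'$.

**Lemma B.5.** *(1) $\sum_{t\le N}(1+|u_t|^2)X_t'S^{-1}X_t=O_p(1)$ and $|P_XU|=O_p(1)$.*

*(2) $|P_X\xi|^2=O_p(\sqrt{nH})$.*

*Proof.* By Proposition B.1, we may replace $S^{-1}$ by $G^{-1}$ throughout. Put $l_t\equiv\bar X_t'G^{-1}\bar X_t1\{1\le t\le N\}$, so that $\sum_tl_t\le d$.

Since $\sum_{j<N}|G^{-1/2}F^jB|^2\le d/N$, the array $\{n^{1/2}G^{-1/2}\tilde X_t:t\le N\}$ is $\kappa$-bounded. The Cauchy–Schwarz inequality gives

$$\sum_{t\le N}E\big[|G^{-1/2}\tilde X_t|^2|u_{t+\ell}|^2\big]\le C\qquad(0\le\ell\le n-N). \tag{B.4}$$

(1) Lemma B.1(2) and (Q3) imply

$$\sum_t\sigma_t^2l_t\le C+C\sum_jl_j\,\frac1j\sum_{t\le\min(2j,n)}\sigma_t^2\le C.$$

With (B.4), this gives $\sum_tE[|u_t|^2X_t'G^{-1}X_t]\le C$. By the martingale property, the same sum equals $E|G^{-1/2}\sum_tX_tu_t'|^2$. Finally, $\sum_tX_t'S^{-1}X_t=d$.

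(2) For each $\ell$, the sum $\sum_tG^{-1/2}\tilde X_tu_{t+\ell}'$ is a martingale. Minkowski's inequality and (B.4) give $E|\sum_tG^{-1/2}\tilde X_t\xi_t|^2\le CH$.

Next, $\sum_tG^{-1/2}\bar X_t\xi_t=\sum_sC_su_s$ with nonrandom $|C_s|\le\sum_\ell l_{s-\ell}^{1/2}|b_\ell|$. The inequalities of Cauchy–Schwarz and Young give $\max_s|C_s|^2\le d$ and $\sum_s|C_s|^2\le dH$. The second moment is thus at most

$$\Big(\sum_s|C_s|^4\Big)^{1/2}\Big(\sum_s\sigma_s^4\Big)^{1/2}\le C\sqrt{nH}.$$

Since $H\le n$, the claim follows. ∎

**Theorem B.1.** *Fix $c,\kappa,K$ and a sequence $\epsilon_n\to0$. Then $\sup_x|J_n(x,h,\theta)-\Phi(x)|\to0$ uniformly over $P\in\mathbf Q_n(\kappa,K)$, $\varrho(A)\le1+c/n$, $h\in\mathcal H_n(A)$, and all initial values.*

*Proof.* Iterating the companion form gives

$$\mu'y_{t+h}=\psi_h'u_t+\mu'B'F^{h+1}X_t+\xi_t.$$

The residuals $\hat u_t(h)'$ are the rows of $\hat U\equiv U-P_XU$. By the Frisch–Waugh theorem,

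$$\hat\gamma_1-\psi_h=(\hat U'\hat U)^{-1}\hat U'\xi,\qquad\hat\xi=\xi-P_X\xi-\hat U(\hat\gamma_1-\psi_h),\qquad R_n(h)=\frac{\hat v'\hat U'\xi}{(\sum_t\hat w_t^2\hat\xi_t^2)^{1/2}},$$

where $\hat v\equiv\hat\Sigma(h)^{-1}\nu$.

By (Q3) and (Q4), the eigenvalues of $\Sigma\equiv N^{-1}\sum_{t\le N}E[u_tu_t']$ lie in $[1/C,C]$ for large $n$. Lemmas B.3 and B.5 give $\hat\Sigma(h)-\Sigma\to_p0$. Normalize $|\nu|=1$, and put $v\equiv\Sigma^{-1}\nu$ and $w_t\equiv v'u_t$. Then $\hat v-v\to_p0$.

*Numerator.* Lemma B.4, applied to coordinate vectors, gives $U'\xi=O_p(n^{1/2})$. Lemma B.5 gives $|U'P_X\xi|\le|P_XU||P_X\xi|=o_p(n^{1/2})$. Hence

$$\hat v'\hat U'\xi=\sum_tw_t\xi_t+o_p(n^{1/2}),\qquad\hat\gamma_1-\psi_h=O_p(n^{-1/2}).$$

*Denominator.* Since $|P_XU|=O_p(1)$, we have $|\hat u_t(h)|+|\hat w_t|\le O_p(1)(1+|u_t|)$ uniformly in $t$. Also, $(P_X\xi)_t^2\le X_t'S^{-1}X_t\,|P_X\xi|^2$. Lemma B.5 gives

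$$\sum_t\hat w_t^2(\hat\xi_t-\xi_t)^2\le O_p(1)\,|P_X\xi|^2+O_p(n^{-1})\sum_t(1+|u_t|)^4=o_p(n).$$

Since $\max_t\xi_t^2=O_p(n^{2/\kappa})$, we also have

$$\sum_t(\hat w_t-w_t)^2\xi_t^2\le2|\hat v-v|^2\sum_t|u_t|^2\xi_t^2+2|\hat v|^2|P_XU|^2\max_t\xi_t^2=o_p(n).$$

By the triangle inequality, the denominator equals $(\sum_tw_t^2\xi_t^2)^{1/2}+o_p(n^{1/2})$. Lemma B.4 now gives $R_n(h)\to_dN(0,1)$ along every sequence, and Pólya's theorem completes the proof. ∎

### B.3 The Bootstrap Model

Here we work along an arbitrary sequence $\theta_n\in\Theta_n$, and take $S=S_n$ and $G=G_n$.

**Lemma B.6.** *(1) We have $\sum_t|\tilde u_t-u_t|^2=O_p(1)$ and*

$$\max_{j\le n}\Big|\sum_{t\le j}\big(\tilde u_t\tilde u_t'-E_{t-1}[u_tu_t']\big)\Big|=O_p(n^{1/2}).$$

*The same holds for $\hat u_t$.*

*(2) $\varrho(\hat A)\le1+O_p(1/n)$.*

*(3) $\sup_{h\in\mathcal H_n(A)}H(\hat A,h)/H(A,h)=O_p(1)$.*

*Proof.* (1) Lemma B.5(1) with $N=n$ gives $\sum_t|\hat u_t-u_t|^2=|(\hat A-A)S^{1/2}|^2=O_p(1)$. Centering adds $O_p(1)$, because $\sum_tu_t=O_p(n^{1/2})$. The second claim holds for $u_t$ by Doob's inequality, and it extends to the residuals by the Cauchy–Schwarz inequality.

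(2) Let $\hat F\equiv F(\hat A)$, $\hat\Sigma\equiv n^{-1}\sum_t\hat u_t\hat u_t'$, and $\lambda\equiv X_{n+1}'S^{-1}X_{n+1}$. We have $X_{t+1}=\hat FX_t+B\hat u_t$ and $\sum_t\hat u_tX_t'=0$. Therefore

$$\hat FS\hat F'+nB\hat\Sigma B'=\sum_{t\le n}X_{t+1}X_{t+1}'\preceq S+X_{n+1}X_{n+1}'\preceq(1+\lambda)S. \tag{B.5}$$

Evaluating (B.5) at a left eigenvector of $\hat F$ gives $\varrho(\hat A)^2\le1+\lambda$.

Lemma B.1(2) gives $\bar X_{n+1}'G^{-1}\bar X_{n+1}\le C/n$. Assumption 4.1(iv) gives $E[\tilde X_{n+1}'G^{-1}\tilde X_{n+1}]\le C\,\mathrm{tr}(G^{-1}\Gamma_n)\le C/n$. By Proposition B.1, $\lambda=O_p(1/n)$.

(3) Multiply (B.5) by $(1+\lambda)^{-i}\hat F^i$ on the left and by $(\hat F^i)'$ on the right, and sum over $0\le i<n$. The terms involving $S$ telescope, so

$$n\sum_{i<n}\hat F^iB\hat\Sigma B'(\hat F^i)'\preceq(1+\lambda)^nS.$$

By (1), $\hat\Sigma\succeq(C_\sigma/2)I_k$ with probability tending to one. Hence $\sum_{i<n}|S^{-1/2}\hat F^iB|^2=O_p(1/n)$. The matrices $D_i\equiv(\hat A-A)\hat F^iB$ therefore satisfy

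$$\sum_{i<n}|D_i|^2=O_p(1/n),\qquad\sum_{i<n}|D_i|=O_p(1).$$

Since $\hat F-F=B(\hat A-A)$, the fitted responses obey $\hat\psi_j'-\psi_j'=\sum_{i<j}\psi_{j-1-i}'D_i$. Young's inequality gives, simultaneously for all $h<n$,

$$\sum_{j<h}|\hat\psi_j|\le O_p(1)\sum_{j<h}|\psi_j|,\qquad\sum_{j<h}|\hat\psi_j-\psi_j|^2\le O_p(1)\frac{H(A,h)}n\sum_{j<h}|\psi_j|^2.$$

On $\mathcal H_n(A)$ we have $H(A,h)/n\le\epsilon_n\to0$, and the claim follows. ∎

**Lemma B.7.** *Fix $\kappa_1\in(4,\kappa)$ and $\eta>0$. For either scheme, there is a $K_1$ such that the conditional law of $(u_1^*,\ldots,u_n^*)$ belongs to $\mathbf Q_n(\kappa_1,K_1)$ with probability at least $1-\eta$ for large $n$.*

*Proof.* Given the data, the $u_t^*$ are independent and centered, so (Q1) and (Q2) hold. Lemma B.6(1) and Assumption 4.1(iv) give (Q4) for both schemes. By independence, they also give (Q5) for the residual scheme.

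*Condition (Q3).* Since $\max_t|\tilde u_t-u_t|=O_p(1)$, it suffices to prove $\sup_jj^{-1}\sum_{t\le j}|u_t|^{\kappa_1}=O_p(1)$. Truncating $|u_t|^{\kappa_1}$ at $M$ and using the mixing covariance inequality gives

$$E\Big|j^{-1}\sum_{t\le j}\big(|u_t|^{\kappa_1}-E|u_t|^{\kappa_1}\big)\Big|\le CM^{1-\kappa/\kappa_1}+CMj^{-\zeta/2}.$$

With $M=j^{\zeta/4}$, the right side is summable over $j=1,2,4,\ldots$. Any other average is at most twice the next dyadic one.

*Condition (Q5) for the wild scheme.* Put $m_t\equiv E_{t-1}|u_t|^4$, and choose $K_3$ with $P(\sum_{t\le n}m_t>K_3n)\le\eta/4$. Let $u_t^{(i)}\equiv u_t1\{|u_t|\le M_i\}$ for $i=1,2$. For unit $a$,

$$E_{t-1}(a'u_t^{(i)})^2\ge C_\sigma-m_t/M_i^2.$$

Bound $(a'u_t)^2(\tilde a'u_{t+\ell})^2$ below by $(a'u_t^{(1)})^2(\tilde a'u_{t+\ell}^{(2)})^2$, and sum over $t\le\delta n$. Replace the second factor by its expectation given $\mathcal F_{t+\ell-1}$ and use the last display. Then treat the remaining sum $\sum_t(a'u_t^{(1)})^2$ in the same way.

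The replacement errors are bounded linear combinations of finitely many martingales for each $\ell$, one for each choice of coordinates. These martingales have bounded increments. Azuma's inequality and a union bound over $\ell$ show that the errors are $O_p(\sqrt{n\log n})$, uniformly in $a$, $\tilde a$, and $\ell$. On $\{\sum_tm_t\le K_3n\}$ we obtain

$$\sum_{t\le\delta n}(a'u_t)^2(\tilde a'u_{t+\ell})^2\ge C_\sigma\Big(C_\sigma\lfloor\delta n\rfloor-\frac{K_3n}{M_1^2}\Big)-\frac{K_3nM_1^2}{M_2^2}-o_p(n).$$

Choose $M_1$ and then $M_2$ so that the right side exceeds $C_\sigma^2\delta n/2$ with probability tending to one.

By Lemma B.6(1), replacing $u$ by $\tilde u$ changes the square root of the left side by at most $O_p(1)(1+\max_t|u_t|)=o_p(n^{1/2})$, uniformly. Since $E\omega_t^2=1$, the sum with $\tilde u$ is the one in (Q5). ∎

### B.4 Expansions Near a Unit Root

We return to the Gaussian AR(1) model of Section 5, with $\rho=1-c/n$ and $c\ge0$ fixed. Notation in this subsection is local, and primes on functions denote derivatives. For a standard Brownian motion $W$, define

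$$Y_c(r)\equiv\int_0^re^{-c(r-s)}dW(s),\qquad S_c\equiv\int_0^1Y_c^2,\qquad T_c\equiv\int_0^1Y_c\,dW,\qquad\tau_c\equiv\frac{T_c}{S_c^{1/2}}.$$

**Lemma B.8.** *Take a sequence of pairs $(n,h)$ with $h\ge1$ and $\varepsilon\equiv(h/N)^{1/2}\to0$. There are a subsequence, constants $a_1,a_2\in\mathbf R$ and $a_3>0$, and numbers $\chi_{1,n},\chi_{2,n}$, none depending on $c$, such that the following hold for every $c\ge0$.*

*(1) $E\Phi(R_n(h))=\chi_{1,n}-\varepsilon(2\sqrt\pi)^{-1}E\tau_c^2+o(\varepsilon)$.*

*(2) $E[-2e^{-R_n(h)^2/2}]=\chi_{2,n}+\varepsilon^2\Lambda(c)+o(\varepsilon^2)$, where*

$$\Lambda(c)\equiv a_1E\tau_c^2+a_2E\tau_c^4-a_3E[T_c/S_c].$$

*Proof.* Pass to a subsequence on which $h$ is constant or tends to infinity. Let $x_t\equiv y_{t-1}/\sqrt N$, and let a bar denote the average over $t\le N$. Write $O_L$ and $o_L$ for orders that hold in every $L_q$ norm. For Gaussian polynomials of bounded degree it suffices to check $q=2$, because all these norms are equivalent (Janson, 1997, Theorem 5.10).

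**Step 1: basic bounds.** The variables $u_t$ and $\xi_t$ are standard normal, independent of each other and of $\mathcal F_{t-1}$. For a polynomial $g$ and an integer $j\ge0$,

$$\overline{x^j\{g(u,\xi)-Eg(u,\xi)\}}=O_L(\varepsilon), \tag{B.6}$$

because summands more than $h$ periods apart are uncorrelated. Define

$$S\equiv\overline{x^2},\qquad T\equiv\sqrt N\,\overline{xu},\qquad\tilde T\equiv\varepsilon^{-1}\overline{x\xi},\qquad\tau^2\equiv T^2/S,\qquad\mathcal B\equiv\varepsilon T\tilde T/S.$$

Each of $S$, $T$, and $\tilde T$ has the form $N^{-1}\sum_{r,s\le n}k_{rs}u_ru_s$ for a bounded symmetric kernel. For $r\le s$, the three kernels are

$$\frac1N\sum_{s<t\le N}\rho^{2t-2-r-s},\qquad\frac12\rho^{s-r-1}1\{r<s\le N\},\qquad\frac1{2\sqrt h}\sum_{r<t\le N}\rho^{t-1-r}b_{s-t}, \tag{B.7}$$

where $b_\ell=h^{-1/2}(1+O(\varepsilon^2))$ uniformly in $1\le\ell\le h$.

As functions of $(r/N,s/N)$, the kernels converge locally uniformly, off the diagonal and the boundary of the unit square, to continuous limits. The last two have the same limit. A form with kernel $k$ has variance $2N^{-2}\sum k_{rs}^2$, so $\tilde T=T+o_L(1)$.

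Split the sample into $L$ nearly equal blocks. The block means of $x_t$ are Gaussian, and their covariance matrix converges to that of the block means of $Y_c$, which is nonsingular. For large $n$, $S$ therefore dominates a positive multiple of a $\chi^2_L$ variable. Since $L$ is arbitrary, $1/S=O_L(1)$. Likewise $1/S_c$ has all moments. In particular, $\mathcal B=\varepsilon\tau^2+o_L(\varepsilon)$.

**Step 2: expansion of the root.** Let $\xi_t^0\equiv h^{-1/2}\sum_{\ell=1}^hu_{t+\ell}$, and define

$$Z\equiv\sqrt N\,\overline{u\xi^0},\qquad\tilde Z\equiv\varepsilon^{-2}\sqrt N\,\overline{u(\xi-\xi^0)},\qquad Q\equiv\varepsilon^{-1}\big(\overline{u^2(\xi^0)^2}-1\big).$$

All three are $O_L(1)$, and $Z$ and $Q$ do not depend on $c$. We have exactly

$$R_n(h)=(Z+\varepsilon^2\tilde Z-\mathcal B)/D,\qquad D^2\equiv\overline{(u-\lambda_1x)^2(\xi-\lambda_2x-\lambda_3u)^2},$$

where

$$\lambda_1=\frac T{\sqrt NS},\qquad\lambda_2=\frac{\varepsilon\tilde T}S-\lambda_1\lambda_3,\qquad\lambda_3=\frac{Z+\varepsilon^2\tilde Z-\mathcal B}{\sqrt N(\overline{u^2}-\tau^2/N)}.$$

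Whenever we divide by a quantity that is $1+O_L(\varepsilon)$, we work on the event that it exceeds $1/2$. The complement has probability $O(\varepsilon^q)$ for every $q$ and does not affect the expectations below.

Each $\lambda_i$ is $O_L(\varepsilon)$. Expand $D^2$ in the $\lambda_i$ and apply (B.6) to the terms of degree two:

$$D^2=\overline{u^2\xi^2}-2\lambda_1\overline{xu\xi^2}-2\lambda_2\overline{xu^2\xi}-2\lambda_3\overline{u^3\xi}+(\lambda_1^2+\lambda_2^2)S+3\lambda_3^2+O_L(\varepsilon^3).$$

The summands of $\overline{u^2\xi^2}-\overline{u^2(\xi^0)^2}$ are centered, $h$-dependent, and $O_L(\varepsilon^2)$, so this difference is $O_L(\varepsilon^3)$. In the two terms that display $\lambda_3$, replacing $(\lambda_3,\xi)$ by $(Z/\sqrt N,\xi^0)$ also costs $O_L(\varepsilon^3)$. Hence

$$D^2=D_0^2-\varepsilon^2\{(1+1/h)\tau^2+2M\}+o_L(\varepsilon^2).$$

Here $D_0^2=1+\varepsilon Q+O_L(\varepsilon^2)$ does not depend on $c$, and

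$$M\equiv\Big(\frac{M_1}{\sqrt h}+\frac{M_2}h\Big)\frac TS,\qquad M_1\equiv\sqrt N\,\overline{x(u^2-1)\xi},\qquad M_2\equiv\sqrt N\,\overline{xu(\xi^2-1)}.$$

The summands of $M_1$ are uncorrelated, and so are those of $M_2$. To see this for dates $s<t$, write $x_t$ as a linear combination of $x_s$, $u_s$, and later shocks, and integrate over $(x_s,u_s)$. Thus $M_1$ and $M_2$ are $O_L(1)$.

Put $R^\circ\equiv Z/\max(D_0^2,1/2)^{1/2}=Z-\varepsilon ZQ/2+O_L(\varepsilon^2)$, which does not depend on $c$. Then

$$R_n(h)=R^\circ-\mathcal B+\varepsilon^2\big\{\tilde Z+ZM+\tfrac12Q\tau^2+\tfrac12(1+1/h)Z\tau^2\big\}+o_L(\varepsilon^2).$$

For a bounded $\phi$ with three bounded derivatives, Taylor's theorem gives

$$\begin{aligned}E\phi(R_n(h))={}&E\phi(R^\circ)-E[\phi'(Z)\mathcal B]\\&+\varepsilon^2E\big[\phi'(Z)(\tilde Z+ZM)+\Upsilon\tau^2+\tfrac12\phi''(Z)\tau^4\big]+o(\varepsilon^2),\end{aligned} \tag{B.8}$$

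where $\Upsilon\equiv\frac12\{(\phi'(Z)+Z\phi''(Z))Q+(1+1/h)Z\phi'(Z)\}$.

**Step 3: joint limits.** With $u=(u_1,\ldots,u_n)$, write $Z=\langle u,\mathsf Ku\rangle$, where

$$\mathsf K_{rs}\equiv\frac\varepsilon{2h}1\{0<|r-s|\le h,\ \min(r,s)\le N\}.$$

Let $\tilde Q\equiv\varepsilon^{-1}(2|\mathsf Ku|^2-1)$, which is centered because $EZ^2=1$. Let $W_N(r)\equiv N^{-1/2}\sum_{t\le Nr}u_t$.

Group the summands of $Z$, $\tilde Z$, $Q$, $\tilde Q$, and $W_N(r)$ into runs of $h$ dates. Each variable becomes a sum of $O(\varepsilon^{-2})$ centered terms of size $O_L(\varepsilon)$, and these terms are jointly 2-dependent. Lyapunov's theorem for finitely dependent arrays (Chen and Shao, 2004) and the Cramér–Wold device show that all joint limits are Gaussian. Pass to a subsequence on which the covariance matrix of $(Z,Q,\tilde Q)$ converges. This choice does not involve $c$.

The variables $Z,Q,\tilde Q$ are even in $u$, and $W_N$ is odd. They are therefore uncorrelated with $W_N$, and hence independent of it in the limit. Jointly with them, $(S,T)\to_d(S_c,T_c)$, as in Phillips (1987). This follows by approximating the kernels (B.7) by step functions. Our moment bounds supply uniform integrability.

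Two terms in (B.8) vanish. First, $E[Z\tilde Z]=-E(\xi_1-\xi_1^0)^2/(2\varepsilon^2)\to0$, so $E[\phi'(Z)\tilde Z]\to0$.

Second, $E[\phi'(Z)ZM]\to0$. This is immediate if $h\to\infty$. If $h$ is constant, replace $x_t$ in $M_1$ and $M_2$ by its value at the start of each of $L$ nearly equal blocks. The $L_2$ error is $O(L^{-1/2})$. The normalized block sums of $(u_t^2-1)\xi_t$ and $u_t(\xi_t^2-1)$ can be added to the Gaussian limit above. They lie in the third Wiener chaos, so they are uncorrelated with $Z$ and $W_N$. Their limits are thus centered and independent of the limit of $(Z,W_N)$. Letting $n\to\infty$ and then $L\to\infty$ proves the claim.

Part (1) follows from (B.8) with $\phi=\Phi$, since $E\Phi'(Z)\to(2\sqrt\pi)^{-1}$.

**Step 4: the even test function.** Take $f(z)=e^{-z^2/2}$ and $\phi=-2f$, so that $\phi'(z)=zf(z)-f'(z)$. Define $\partial V\equiv\varepsilon^{-1}\langle\mathsf Ku,\nabla V\rangle$. Since $\mathrm{tr}\,\mathsf K=0$, Gaussian integration by parts gives $E[ZV]=\varepsilon E[\partial V]$.

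This identity applies to $V=f(Z)\mathcal B$: replace $S$ by $S+\eta$ and let $\eta\downarrow0$, using the moments of $1/S$. We obtain

$$E[\phi'(Z)\mathcal B]=\varepsilon E[f'(Z)\tilde Q\mathcal B]+\varepsilon^2E\big[f(Z)\,\partial(T\tilde T/S)\big]. \tag{B.9}$$

Let $V$ be one of $S,T,\tilde T$, with kernel $k$. Then $\partial V$ has the (nonsymmetric) kernel $2\varepsilon^{-1}\mathsf Kk$. The matrix $\varepsilon^{-1}\mathsf K$ averages over $2h=o(N)$ neighboring dates, so this kernel is bounded and has the same limit as $2k$ almost everywhere. Hence $\mathrm{Var}(\partial V-2V)\to0$.

Moreover, $E[\partial V]$ is twice the average of $k_{rs}$ over $0<|r-s|\le h$, up to $o(1)$. On this band, apart from a negligible fraction of entries, the second and third kernels in (B.7) equal $1/2+o(1)$ and $(|r-s|-1)/(2h)+o(1)$. The first kernel is asymptotically continuous across the diagonal. Therefore

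$$\partial S=2S+o_L(1),\qquad\partial T=2T+1+o_L(1),\qquad\partial\tilde T=2T+\frac{h-1}{2h}+o_L(1),$$

and

$$\partial(T\tilde T/S)=2\tau^2+\frac{3h-1}{2h}\,\frac TS+o_L(1).$$

Substitute this into (B.9) and (B.8), and use the independence from Step 3. Part (2) follows, with $a_3=2^{-1/2}\lim(3h-1)/(2h)>0$. The constants $a_1$ and $a_2$ depend only on $\lim1/h$ and the limit law of $(Z,Q,\tilde Q)$. ∎

**Lemma B.9.** *The function $c\mapsto E\tau_c^2$ is not constant on $[0,\infty)$. Neither is $\Lambda(c)$, for any $a_1,a_2$ and any $a_3\ne0$.*

*Proof.* Let $m_j(c)\equiv ES_c^{-j}$. By Girsanov's theorem, the law of $Y_c$ has density

$$p_c(y)=\exp\Big\{-\frac c2\big(y(1)^2-1\big)-\frac{c^2}2\int_0^1y^2\Big\}$$

with respect to Wiener measure. At $y=Y_c$, the first two derivatives of $\log p_c$ in $c$ are $-T_c$ and $-S_c$, and the higher ones vanish. We may differentiate under the integral, because $p_c\le e^{c/2}$ and $S_0$, $1/S_0$, and $T_0$ have all moments. This gives

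$$m_1'=-E[T_c/S_c],\qquad m_1''=E\tau_c^2-1,\qquad m_2''''=E\tau_c^4-6E\tau_c^2+3. \tag{B.10}$$

For $x\ge0$, put $s=x(c+x/2)$. Changing the parameter from $c$ to $c+x$ yields

$$Ee^{-sS_c}=Ee^{x(Y_{c+x}(1)^2-1)/2}=e^{-x/2}(1-z)^{-1/2},\qquad z\equiv\frac{x(1-e^{-2(c+x)})}{2(c+x)}\in[0,\tfrac12].$$

For $j=1,2$, we have $m_j(c)=\int_0^\infty s^{j-1}Ee^{-sS_c}\,ds$ and $ds=(c+x)\,dx$. Using $(1-z)^{-1/2}=1+z/2+3z^2/8+O(z^3)$, we find, as $c\to\infty$,

$$m_1(c)=\int_0^\infty\Big(c+\frac{5x}4+\frac{3x^2}{32c}\Big)e^{-x/2}dx+O(c^{-2})=2c+5+\frac3{2c}+O(c^{-2}), \tag{B.11}$$

and $m_2(c)=O(c^2)$.

If $E\tau_c^2$ were constant, (B.10) would make $m_1$ a polynomial. This contradicts (B.11).

If $\Lambda$ were constant, (B.10) would make $a_3m_1'+(a_1+6a_2)m_1''+a_2m_2''''$ constant. Integrate this identity four times. By (B.11), a triple antiderivative of $m_1$ is a polynomial plus $\frac34c^2\log c+O(c^2)$, and a double antiderivative is a polynomial plus $O(c\log c)$. Since $m_2=O(c^2)$, some polynomial would equal $\frac34a_3c^2\log c+O(c^2)$. This is impossible when $a_3\ne0$. ∎

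## References

Basawa, I. V., A. K. Mallik, W. P. McCormick, J. H. Reeves, and R. L. Taylor (1991): "Bootstrapping Unstable First-Order Autoregressive Processes," *Annals of Statistics*, 19, 1098–1101.

Chan, N. H., and C. Z. Wei (1988): "Limiting Distributions of Least Squares Estimates of Unstable Autoregressive Processes," *Annals of Statistics*, 16, 367–401.

Chen, L. H. Y., and Q.-M. Shao (2004): "Normal Approximation under Local Dependence," *Annals of Probability*, 32, 1985–2028.

Guo, J., E. Wang, and K.-L. Xu (2026): "Intentionally Overidentifying Local Projections," arXiv:2610.13269.

Holberg, C., and S. Ditlevsen (2023): "Uniform Inference for Cointegrated Vector Autoregressive Processes," arXiv:2306.03632.

Janson, S. (1997): *Gaussian Hilbert Spaces*, Cambridge University Press.

Jordà, Ò. (2005): "Estimation and Inference of Impulse Responses by Local Projections," *American Economic Review*, 95, 161–182.

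Leeb, H., and B. M. Pötscher (2006): "Can One Estimate the Conditional Distribution of Post-Model-Selection Estimators?" *Annals of Statistics*, 34, 2554–2591.

McLeish, D. L. (1974): "Dependent Central Limit Theorems and Invariance Principles," *Annals of Probability*, 2, 620–628.

Mikusheva, A. (2012): "One-Dimensional Inference in Autoregressive Models with the Potential Presence of a Unit Root," *Econometrica*, 80, 173–212.

Mikusheva, A. (2015): "Second Order Expansion of the t-Statistic in AR(1) Models," *Econometric Theory*, 31, 426–448.

Montiel Olea, J. L., and M. Plagborg-Møller (2021): "Local Projection Inference Is Simpler and More Robust Than You Think," *Econometrica*, 89, 1789–1823.

Nourdin, I., and G. Peccati (2009): "Stein's Method on Wiener Chaos," *Probability Theory and Related Fields*, 145, 75–118.

Phillips, P. C. B. (1987): "Towards a Unified Asymptotic Theory for Autoregression," *Biometrika*, 74, 535–547.

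Simchowitz, M., R. Boczar, and B. Recht (2019): "Learning Linear Dynamical Systems with Semi-Parametric Least Squares," arXiv:1902.00768.

Simchowitz, M., H. Mania, S. Tu, M. I. Jordan, and B. Recht (2018): "Learning Without Mixing: Towards a Sharp Analysis of Linear System Identification," arXiv:1802.08334.

Sims, C. A., J. H. Stock, and M. W. Watson (1990): "Inference in Linear Time Series Models with Some Unit Roots," *Econometrica*, 58, 113–144.

Tsybakov, A. B. (2009): *Introduction to Nonparametric Estimation*, Springer.

Turán, P. (1984): *On a New Method of Analysis and Its Applications*, Wiley.

Velez, A. (2025): "The Local Projection Residual Bootstrap for AR(1) Models," arXiv:2309.01889, version of August 2025 (first posted 2023).

Xu, K.-L. (2026): "Local Projection Based Inference under General Conditions," *Review of Economic Studies*, forthcoming.
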